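\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\bn}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}\ }

\title{The exact order of entropy numbers for embeddings of smoothness Morrey spaces on bounded domains}
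\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the entropy numbers of every compact embedding between Besov-Morrey and Triebel-Lizorkin-Morrey spaces on a bounded open set. This includes the limiting case, where a logarithmic gap had remained, and a range of parameters in which the rate stated in the literature turns out to be incorrect. We also treat embeddings into $L_r$, $1\le r\le\infty$, and embeddings between Besov-type spaces, where an iterated logarithm can occur. The proofs use wavelets together with explicit coverings and packings in sequence spaces.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be a non-empty bounded open set. The subject of this paper is the embedding
\begin{equation}\label{emb}
\id:\ \cA^{s_1}_{u_1,p_1,q_1}(\Omega)\hra\widetilde\cA^{s_2}_{u_2,p_2,q_2}(\Omega),
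\end{equation}
where each of $\cA$, $\widetilde\cA$ is the Besov-Morrey scale $\cN$ of Kozono and Yamazaki \cite{KY} or the Triebel-Lizorkin-Morrey scale $\cE$ of Tang and Xu \cite{TX}. The definitions are given in Section~\ref{prelim}. Throughout, $s_i\in\R$, $0<p_i\le u_i<\infty$ and $0<q_i\le\infty$. For a target of type $\cN$ we also admit $p_2=u_2=\infty$, and then read $p_2/u_2$ as $1$. Put
\begin{equation}\label{par}
\begin{gathered}
\delta=\frac{s_1-s_2}d,\qquad a=\frac{p_1}{u_1},\qquad \tau_i=\frac1{p_i}-\frac1{u_i},\\
\theta=\min\Big\{1,\frac{p_1}{p_2},\frac{u_1}{u_2}\Big\},\qquad \gamma=\frac{1-\theta}{p_1}.
\end{gathered}
\end{equation}
By results of Haroske and Skrzypczak \cite{HS13,HS14,HS20}, see also \cite{GHS}, the embedding is compact exactly when
\begin{equation}\label{comp}
\delta>a\gamma=\max\Big\{0,\ \frac1{u_1}-\frac1{u_2},\ \frac{p_1}{u_1}\Big(\frac1{p_1}-\frac1{p_2}\Big)\Big\}.
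\end{equation}
When $\gamma>0$ we distinguish two cases:
\begin{align*}
\text{(I)}\quad&\frac{p_1}{u_1}\le\frac{p_2}{u_2},&&\text{so that}\quad\theta=\frac{p_1}{p_2},\quad\gamma=\frac1{p_1}-\frac1{p_2};\\
\text{(II)}\quad&\frac{p_1}{u_1}>\frac{p_2}{u_2},&&\text{so that}\quad\theta=\frac{u_1}{u_2},\quad\gamma=\frac1{p_1}\Big(1-\frac{u_1}{u_2}\Big).
\end{align*}

For the classical spaces, $p_i=u_i$, the entropy numbers are of order $k^{-\delta}$ by the theorem of Edmunds and Triebel \cite{ET}. Haroske and Skrzypczak \cite{HS20} discovered that Morrey spaces can behave differently. In case (I) with strict inequality, and for $a\gamma<\delta\le\gamma$, they proved that for every $\varepsilon>0$
\begin{equation}\label{old}
k^{-\alpha}\lesssim e_k(\id)\lesssim k^{-\alpha+\varepsilon},\qquad\text{where}\quad\alpha=\frac{\delta-a\gamma}{1-a}.
\end{equation}
For all other parameters they stated the rate $k^{-\delta}$. They left open the removal of $\varepsilon$ and the behaviour in the limiting case $\delta=\gamma$, see \cite[Remarks 4.5, 4.12]{HS20}. Their results were carried over to Besov-type spaces in \cite{GHS}.

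The closest earlier work is the recent preprint of Liu \cite{Liu} on generalised Besov-Morrey spaces. Under an assumption which for our spaces amounts to (I), it gives the exact order for $\delta<\gamma$ \cite[Theorem 4.7]{Liu}; the rate $(k/\log k)^{-\alpha}$ is written out for $u_1=u_2$ in \cite[Corollaries 4.10, 5.2]{Liu}. For $\delta=\gamma$ its upper and lower bounds differ by a logarithmic factor \cite[Theorem 4.5]{Liu}. That paper also contains examples, in the generalised setting, where the rate $k^{-\delta}$ fails although $p_1=p_2$.

We find the exact order for all parameters satisfying \eqref{comp}. The result reads as follows, for $k\ge3$.
\begin{itemize}
\item[\bfseries(a)] If $\delta>\gamma$, then $e_k(\id)\sim k^{-\delta}$.
\item[\bfseries(b)] If $a\gamma<\delta<\gamma$, then $e_k(\id)\sim(k/\log k)^{-\alpha}$, with $\alpha$ as in \eqref{old}.
\item[\bfseries(c)] If $a\gamma<\delta=\gamma$, then $e_k(\id)\sim(k/\log k)^{-\gamma}(\log k)^{\max\{\varkappa,0\}}$, where $\varkappa$ is given by the table
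\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
&\text{case (I)}&\text{case (II)}\\ \hline
\cN\to\cN&\gamma+\frac1{q_2}-\frac1{q_1}&\frac1{q_2}-\frac1{q_1}\\
\cE\to\cE&0&0\\
\cN\to\cE&\frac1{p_1}-\frac1{q_1}&0\\
\cE\to\cN&\frac1{q_2}-\frac1{p_2}+\frac{\tau_2}{p_1\tau_1}&\frac1{q_2}-\gamma
\end{array}
\end{equation}
\end{itemize}
The main new assertions are (c) and the treatment of case (II). In that case (b) and (c) contradict \cite[Theorem 4.2(ii)]{HS20}; we explain the discrepancy in Remark~\ref{correction}. In case (I), parts (a) and (b) are essentially contained in \cite{HS20,Liu}, and our short proofs cover them at no extra cost. We also obtain the exact order for the targets $L_r(\Omega)$, $1\le r\le\infty$, and for embeddings between Besov-type spaces $B^{s,\tau}_{p,q}(\Omega)$ with $0\le\tau<1/p$. In the latter scale a power of $\log\log k$ appears for certain parameters.

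Several of our tools are familiar. Entropy bounds via $n$-term approximation are used in \cite{Tem}, and packings by sparse vectors in \cite{Sch,Kue}. Distributing the available information among the levels is the source of the $q$-dependence in related problems \cite{KLSS,EN,MU}. For the target $L_\infty$ we use tree coding in the spirit of \cite{BS,CDDD}. Case (II) needs a further idea, Lemma~\ref{dense}: the coefficients responsible for the error cluster in cubes of one critical size, and their positions are therefore cheap to encode.

Section~\ref{prelim} collects definitions and known facts. Section~\ref{seq} contains the estimates in sequence spaces, and Section~\ref{func} the results for function spaces.

\section{Preliminaries}\label{prelim}

We write $t_+=\max\{t,0\}$, and $B_X$ for the closed unit ball of $X$. The constants $c,C$ and those implied by $\lesssim$, $\sim$, $O(\cdot)$ depend only on the fixed parameters and on $\Omega$. All cubes called $I$, $P$ or $Q$ are dyadic. A cube of side length $2^{-j}$ is said to have level $j$.

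\subsection{Smoothness Morrey spaces on $\R^d$}

Let $0<p\le u<\infty$ or $p=u=\infty$, and $\tau=\frac1p-\frac1u$. The Morrey space $\cM_{u,p}$ carries the quasi-norm $\sup_Q|Q|^{-\tau}\|f\mid L_p(Q)\|$. Let $\{\varphi_j\}_{j\ge0}$ be a smooth dyadic resolution of unity and $f_j=\mathcal F^{-1}(\varphi_j\mathcal Ff)$.

\begin{definition}
Let $s\in\R$ and $0<q\le\infty$. The spaces $\cN^s_{u,p,q}$, $\cE^s_{u,p,q}$ (with $u<\infty$) and $B^{s,\tau}_{p,q}$ consist of those $f\in\mathcal S'(\R^d)$ for which, respectively,
\begin{gather*}
\Big(\sum_j2^{jsq}\|f_j\mid\cM_{u,p}\|^q\Big)^{1/q},\qquad
\Big\|\Big(\sum_j2^{jsq}|f_j|^q\Big)^{1/q}\Bigm|\cM_{u,p}\Big\|,\\
\sup_Q|Q|^{-\tau}\Big(\sum_{j:\,2^{-jd}\le|Q|}2^{jsq}\|f_j\mid L_p(Q)\|^q\Big)^{1/q}
\end{gather*}
is finite. Sums become suprema if $q=\infty$.
\end{definition}

For $p=u$ these are the spaces $B^s_{p,q}$, $F^s_{p,q}$ and $B^s_{p,q}$. The space $\cE^s_{u,p,q}$ coincides with the Triebel-Lizorkin-type space $F^{s,\tau}_{p,q}$, see \cite[Corollary 3.3]{YSY}.

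Let $x=(x_I)$ be a complex sequence indexed by the cubes of level $j\ge0$. We denote by $x_j$ its part on level $j$, and by $\|x_j\|_{p,Q}$ the $\ell_p$-norm of the entries of $x_j$ with $I\subset Q$. For $\sigma\in\R$ define
\begin{align*}
\|x\mid\bn^\sigma_{u,p,q}\|&=\Big\|\Big(2^{jd\sigma}\sup_Q|Q|^{-\tau}\|x_j\|_{p,Q}\Big)_j\Bigm|\ell_q\Big\|,\\
\|x\mid\bb^\sigma_{u,p,q}\|&=\sup_Q|Q|^{-\tau}\big\|\big(2^{jd\sigma}\|x_j\|_{p,Q}\big)_j\bigm|\ell_q\big\|,\\
\|x\mid\be^\sigma_{u,p,q}\|&=\sup_Q|Q|^{-\tau}\Big\|\Big(\sum_{I\subset Q}\big(|I|^{-\sigma-1/p}|x_I|\big)^q\chi_I\Big)^{1/q}\Bigm|L_p\Big\|.
\end{align*}
For fixed $\sigma,u,p$, Minkowski's inequality gives the following embeddings, each of norm one:
\begin{equation}\label{elem}
\bn_q\hra\bb_q\hra\bb_\infty=\bn_\infty,\qquad\bb_{\min\{p,q\}}\hra\be_q\hra\bb_{\max\{p,q\}}.
\end{equation}

Let $\phi,\psi_1,\dots,\psi_{2^d-1}$ be a real, compactly supported Daubechies scaling function and the associated wavelets. For $I=2^{-j}(m+[0,1)^d)$ write $\psi_I=\psi(2^j\cdot-m)$. We use the following theorem, for which see \cite{Saw}, \cite[Section 3.1]{HT} and \cite[Proposition 2.3]{YSY2}.

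\begin{theorem}\label{wavelet}
Let $\sigma=\frac sd-\frac1p$ and let the wavelets be sufficiently smooth. Then $f$ belongs to $\cN^s_{u,p,q}$, $\cE^s_{u,p,q}$ or $B^{s,\tau}_{p,q}$ if, and only if,
\[
f=\sum_{|I|=1}x^0_I\phi_I+\sum_{i=1}^{2^d-1}\sum_{|I|\le1}x^i_I\psi_{i,I}
\]
with all $x^i$ in $\bn^\sigma_{u,p,q}$, $\be^\sigma_{u,p,q}$ or $\bb^\sigma_{u,p,q}$, respectively; here $x^0$ is extended by zero. The coefficients are $x^0_I=\langle f,\phi_I\rangle$ and $x^i_I=|I|^{-1}\langle f,\psi_{i,I}\rangle$, and $\sum_i\|x^i\|$ is an equivalent quasi-norm.
\end{theorem}

\subsection{Function spaces on domains}

All spaces on $\Omega$ are defined by restriction. The quasi-norm of $f$ is the infimum of the quasi-norms of its extensions to $\R^d$. No regularity of $\partial\Omega$ is assumed.

\subsection{Entropy numbers}

For a bounded linear operator $T:X\to Y$, the entropy number $e_k(T)$ is the infimum of all $\varepsilon>0$ such that $2^{k-1}$ balls of radius $\varepsilon$ cover $T(B_X)$. If every point of $T(B_X)$ lies within $\varepsilon$ of an element determined by a binary word of length at most $k$, then $e_{k+2}(T)\le\varepsilon$. If $T(B_X)$ contains $2^k$ points with mutual distances at least $\varepsilon$, then $e_k(T)\gtrsim\varepsilon$. All our rates change by a bounded factor when $k$ is doubled. Hence constant factors in the index are irrelevant, and it suffices to consider large $k$.

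Binary words are taken to be self-delimiting, so that they can be concatenated. A Gaussian integer $z$ then requires $O(\log(e+|z|))$ bits. For $w\in\mathbb C$ and $t>0$, let $[w]_t\in\frac t2\Z[i]$ be obtained by rounding the real and imaginary parts of $w$ towards zero. Thus
\[
|[w]_t|\le|w|,\qquad|w-[w]_t|\le\min\{t,|w|\}.
\]

\begin{lemma}\label{count}
\emph{(i)} Let $0<p<\infty$, $n>0$ and $N\in\N$. The logarithm of the number of $z\in\Z[i]^N$ with $\sum_\nu|z_\nu|^p\le n$ is at most $C_p\min\{n,N\}\log(e+\frac Nn+\frac nN)$.

\emph{(ii)} Over an alphabet with $R\ge2$ letters there are at least $R^{cm}$ words of length $m$, any two of which differ in at least $m/4$ places. Here $c>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Part (ii) is the Gilbert-Varshamov bound. The number in (i) is at most $e^{\beta n}(\sum_{z\in\Z[i]}e^{-\beta|z|^p})^N$ for every $\beta>0$. The sum is at most $1+Ce^{-\beta}$ for $\beta\ge1$ and at most $C\beta^{-2/p}$ for $\beta\le1$. Take $\beta=\log(eN/n)$ if $n\le N$, and $\beta=N/n$ otherwise.
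\end{proof}

\section{Entropy numbers of compact embeddings in sequence spaces}\label{seq}

In this section sequences are indexed by $\cD=\bigcup_{j\ge0}\cD_j$, where $\cD_j$ is the set of cubes of level $j$ in $Q_0=[0,1)^d$. Only cubes $Q\in\cD$ then matter in the suprema. We keep the notation \eqref{par} and assume \eqref{comp}.

Let $\sigma_i=s_i/d-1/p_i$, and abbreviate $\bn^{\sigma_i}_{u_i,p_i,q}$ by $\bn^i_q$, similarly for $\bb$ and $\be$. Let $X$ be one of $\bn^1_{q_1},\bb^1_{q_1},\be^1_{q_1}$, let $Y$ be one of $\bn^2_{q_2},\bb^2_{q_2},\be^2_{q_2}$, and write $e_k=e_k(\id:X\to Y)$. After multiplying $x_j$ by $2^{jd\sigma_1}$ we may assume that
\[
\sigma_1=0,\qquad\sigma_2=\frac1{p_1}-\frac1{p_2}-\delta .
\]
For $|Q|\ge2^{-jd}$ let $\langle x_j\rangle_{p,Q}=(2^{jd}|Q|)^{-1/p}\|x_j\|_{p,Q}$ be the $p$-mean of $x_j$ over $Q$, and put
\begin{equation}\label{AE}
\begin{aligned}
A_{j,Q}(x)&=|Q|^{-\tau_1}\|x_j\|_{p_1,Q}=2^{jd/p_1}|Q|^{1/u_1}\langle x_j\rangle_{p_1,Q},\\
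E_{j,Q}(x)&=2^{jd\sigma_2}|Q|^{-\tau_2}\|x_j\|_{p_2,Q}=2^{jd(1/p_1-\delta)}|Q|^{1/u_2}\langle x_j\rangle_{p_2,Q}.
\end{aligned}
\end{equation}
For smaller $Q$ both quantities are zero. Let $A_j=\sup_QA_{j,Q}$ and $E_j=\sup_QE_{j,Q}$. By \eqref{elem},
\[
\sup_jA_j(x)\le\|x\mid X\|,\qquad\sup_jE_j(x)\le\|x\mid Y\|\le\big\|(E_j(x))_j\mid\ell_{\min\{p_2,q_2\}}\big\|.
\]
If $x$ lives on the single level $j$, then $\|x\mid X\|=A_j(x)$.

\subsection{Three lemmas}

Put $\zeta=\frac1{u_2}-\frac\theta{u_1}\ge0$.

\begin{lemma}\label{thr}
If $|r_I|\le\min\{t,|x_I|\}$ for all $I\in\cD_j$ with $I\subset Q$, then
\[
E_{j,Q}(r)\le2^{-jd(\delta-\gamma)}\,|Q|^\zeta\,t^{1-\theta}A_{j,Q}(x)^\theta .
\]
This remains true if $\theta$ is replaced by a smaller non-negative number and $\gamma,\zeta$ are changed accordingly.
\end{lemma}

\begin{proof}
Since $p_2\le p_1/\theta$, we have $\langle r_j\rangle_{p_2,Q}\le\langle r_j\rangle_{p_1/\theta,Q}\le t^{1-\theta}\langle x_j\rangle_{p_1,Q}^\theta$. Insert this in \eqref{AE}.
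\end{proof}

If $x\in B_X$, then $|x_I|\le2^{-jd\tau_1}$ on $\cD_j$. The lemma with $r=x$ therefore gives
\begin{equation}\label{tail}
E_j(x)\le2^{-jd(\delta-a\gamma)}.
\end{equation}

\begin{lemma}\label{weak}
\emph{(i)} If $\|x\mid\be^1_q\|\le1$ and $t>0$, then
\[
\#\{I:|x_I|>t\}\le2t^{-p_1},\qquad\sum_{|x_I|>t}\log\frac{e|x_I|}t\lesssim t^{-p_1}.
\]
\emph{(ii)} If $x$ is finitely supported and its non-zero entries have equal modulus, then $\|x\mid\be^0_{u,p,q}\|\sim\|x\mid\bb^0_{u,p,p}\|$.
\end{lemma}

\begin{proof}
At a given point, the numbers $|I|^{-1/p}$ belonging to the cubes that contain it form a geometric progression. So all $\ell_q$-norms of a finite selection of them are comparable. As $\be^0_{u,p,p}=\bb^0_{u,p,p}$, this proves (ii). For (i) put
\begin{equation}\label{G}
G_Q=\sup_{I\subset Q}|I|^{-1/p_1}|x_I|\chi_I,\qquad\text{so that}\quad\|G_Q\mid L_{p_1}\|\le|Q|^{\tau_1}.
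\end{equation}
By the same observation, $\sum_{|x_I|>t}|I|^{-1}\chi_I\le2t^{-p_1}G_{Q_0}^{p_1}$. Integration gives the first bound. The second follows by applying the first to $2^it$, $i\ge0$.
\end{proof}

For $\Lambda\subset\cD$ we call $r=x\chi_{\cD\setminus\Lambda}$ the \emph{remainder} of $x$.

\begin{lemma}\label{nterm}
Let $\gamma>0$, let $n$ be large, and let $L\sim\log n$ be the least integer with $2^{-Ld(\delta-a\gamma)}\le n^{-\gamma}$. Suppose that for every $x\in B_X$ supported on the levels $j<L$ there is a set $\Lambda$ with $\#\Lambda\lesssim n$ whose remainder satisfies $\|r\mid Y\|\le\varepsilon$. Then $e_k\lesssim\varepsilon+n^{-\gamma}$ for $k\ge Cn\log n$.
\end{lemma}

\begin{proof}
By \eqref{tail}, omitting the levels $j\ge L$ causes an error $\lesssim n^{-\gamma}$. For $I\in\Lambda$ replace $x_I$ by $[x_I]_t$, where $t=n^{-C_1}$. Since $\theta<1$, Lemma~\ref{thr} shows that this causes an error $\lesssim n^{-\gamma}$ if $C_1$ is large. Each cube of $\Lambda$, together with its rounded value, is described by $O(\log n)$ bits.
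\end{proof}

\subsection{The non-limiting cases}

\begin{proposition}\label{nonlim}
The following holds for every choice of $X$ and $Y$.

\emph{(i)} If $\delta>\gamma$, then $e_k\sim k^{-\delta}$.

\emph{(ii)} If $\delta<\gamma$, then $e_k\sim(k/\log k)^{-\alpha}$.

\emph{(iii)} If $\delta=\gamma$, then $e_k\gtrsim(k/\log k)^{-\gamma}$.
\end{proposition}

\begin{proof}
\step1 We prove the upper bound in (i). Decreasing $\theta$ slightly if necessary, we may apply Lemma~\ref{thr} with $0<\gamma<\delta$. Fix $0<\omega_1<(\delta-\gamma)/\gamma<\omega_2$. For $J\in\N$ put $n_j=2^{Jd+(J-j)d\omega}$, with $\omega=\omega_2$ for $j\le J$ and $\omega=\omega_1$ for $j>J$.

Given $x\in B_X$, replace $x_I$, $I\in\cD_j$, by $[x_I]_{t_j}$ with $t_j=n_j^{-1/p_1}$. The error $r$ satisfies
\[
E_j(r)\le2^{-jd(\delta-\gamma)}n_j^{-\gamma}\le2^{-Jd\delta}2^{-c|J-j|},
\]
so $\|r\mid Y\|\lesssim2^{-Jd\delta}$. Since $\|x_j\|_{p_1,Q_0}\le1$, Lemma~\ref{count}(i) bounds the logarithm of the number of rounded sequences by
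\[
C\sum_j(1+|J-j|)\min\{2^{jd},n_j\}\lesssim2^{Jd}.
\]

\step2 Every sequence on level $j$ with entries in $\{0,2^{-jd/p_1}\}$ lies in $B_X$. By Lemma~\ref{count}(ii) there are $2^{c2^{jd}}$ such sequences whose differences satisfy $E_{j,Q_0}\gtrsim2^{-jd\delta}$. This gives the lower bound in (i).

\step3 In (ii) and (iii) we have $\gamma>0$ and $a<1$, by \eqref{comp}. For the upper bound in (ii) choose $J$ with $2^{Jd(1-a)}\sim n$ and fix $0<\omega<(\gamma-\delta)/\gamma$. Put $n_j=n2^{-(J-j)d\omega}$, and let $\Lambda$ consist of all $I\in\cD_j$, $j\le J$, with $|x_I|>n_j^{-1/p_1}$. Then $\#\Lambda\le\sum_{j\le J}n_j\lesssim n$. For $j\le J$,
\[
E_j(r)\le2^{jd(\gamma-\delta)}n_j^{-\gamma}\lesssim n^{-\alpha}2^{-c(J-j)}.
\]
For $j>J$, \eqref{tail} gives $E_j(r)\lesssim n^{-\alpha}2^{-c(j-J)}$. As $\alpha<\gamma$, Lemma~\ref{nterm} yields the claim.

\step4 For the lower bounds in (ii) and (iii), let $\nu=\lfloor(1-a)j\rfloor$ and $n=2^{\nu d}$. In each cube of $\cD_\nu$ select one $I\in\cD_j$ and put $x_I=2^{-jd\tau_1}$. All other entries are zero. For $|Q|\le2^{-\nu d}$ there is at most one non-zero entry in $Q$, so $A_{j,Q}(x)\le1$. For larger $Q$,
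\[
A_{j,Q}(x)=|Q|^{1/u_1}2^{\nu d/p_1-jd\tau_1}\le1 .
\]
Each cube of $\cD_\nu$ offers at least $2^{ajd}$ choices. Hence there are $2^{cn\log n}$ selections, any two of which differ in at least $n/4$ of these cubes. For the difference $z$ of two of them, and any $I$ with $z_I\ne0$,
\[
E_{j,Q_0}(z)\gtrsim2^{-jd\left(\delta-\frac{p_1}{u_1}(\frac1{p_1}-\frac1{p_2})\right)},\qquad E_{j,I}(z)=2^{-jd\left(\delta-\frac1{u_1}+\frac1{u_2}\right)}.
\]
By \eqref{comp}, $\|z\mid Y\|\gtrsim2^{-jd(\delta-a\gamma)}\sim n^{-\alpha}$. Finally, $\alpha=\gamma$ if $\delta=\gamma$.
\end{proof}

For the rest of this section $\delta=\gamma$, and hence $\gamma>0$ and $a<1$. We always relate $k$ and $n$ by $k\sim n\log n$, with $n$ large. For lower bounds we fix $\omega>0$ with $(1+2\omega)(1-a)<1$ and use the levels
\begin{equation}\label{levels}
\cJ=\{j:\ n^{1+\omega}\le2^{jd}\le n^{1+2\omega}\}.
\end{equation}
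In lower bounds $L$ denotes $\#\cJ$. In upper bounds it is the number from Lemma~\ref{nterm}. Both are of order $\log n\sim\log k$.

\subsection{The limiting case (I)}

In case (I) we have $\sigma_2=0$ and $\zeta=\theta\tau_1-\tau_2$. Put $\eta=\tau_2/\tau_1\in[0,\theta]$. The last entry in column (I) of \eqref{table} equals $1/q_2-(\theta-\eta)/p_1$.

We first describe a general packing. A \emph{block} $B$ consists of a non-empty set of levels $\cJ_B\subset\cJ$, cubes $Q_{B,j}\in\cD$ ($j\in\cJ_B$) of a common volume $v_B$, and an amplitude $h_B>0$. A \emph{configuration} is a family of blocks such that the sets $\{j\}\times Q_{B,j}$ are pairwise disjoint and $L^{-C}\le v_B,h_B\le1$. We associate with it
\begin{gather*}
\mu_j(Q)=\sum_{B:\,j\in\cJ_B}h_B^{p_1}\frac{|Q\cap Q_{B,j}|}{v_B},\\
\Gamma_B=v_B^{-\tau_2}h_B(\#\cJ_B)^{\gamma+1/q_2},\qquad\Gamma=\Big(\sum_B\Gamma_B^{1/\gamma}\Big)^\gamma.
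\end{gather*}

\begin{lemma}\label{pack}
Let each of $X$, $Y$ be of type $\bn$ or $\bb$. Suppose that the expression defining the quasi-norm of $X$ is $\lesssim1$ when $\|x_j\|_{p_1,Q}$ is replaced by $\mu_j(Q)^{1/p_1}$. If $Y$ is of type $\bb$, suppose also that $Q_{B,j}$ does not depend on $j$. Then $e_k\gtrsim n^{-\gamma}\Gamma$ for $k\le cn\log n$.

If there is only one block, then in the conclusion $X=\bb^1_{p_1}$ may be replaced by any $\be^1_q$, and $Y=\bb^2_{p_2}$ by any $\be^2_q$.
\end{lemma}

\begin{proof}
Put $n_B=n(\Gamma_B/\Gamma)^{1/\gamma}$, so that $\sum_Bn_B=n$. Choose a power $m_B$ of $2^d$ with $m_B\sim n_B/\#\cJ_B$. Up to bounded powers of $L$, we have $m_B=n$. Divide each $Q_{B,j}$ into $m_B$ equal dyadic \emph{cells}. Each cell contains at least $R=\lfloor n^{\omega/2}\rfloor$ cubes of $\cD_j$, and we declare $R$ of them admissible. In each cell select one admissible $I$ and put $x_I=h_Bm_B^{-1/p_1}$.

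We have $\|x_j\|_{p_1,Q}^{p_1}=\mu_j(Q)$ unless $Q$ is strictly contained in a cell used on level $j$. In that event $Q$ contains at most one non-zero entry of $x_j$, and
\[
A_{j,Q}(x)\le2^{jd\tau_1}L^{C'}n^{-1/p_1}\le n^{-c}
\]
by \eqref{levels}. As there are only $L$ levels, $\|x\mid X\|\lesssim1$.

For each block apply Lemma~\ref{count}(ii) to its $m_B\#\cJ_B\sim n_B$ cells, and take the product of these codes. This gives at least $R^{cn}$ sequences. Two of them differ, for some $B$, in at least a quarter of the cells of $B$. So on at least an eighth of the levels in $\cJ_B$ they differ in at least $m_B/8$ cells. Their distance in $Y$ is therefore at least a constant times
\[
(\#\cJ_B)^{1/q_2}v_B^{-\tau_2}h_Bm_B^{-\gamma}\sim\Gamma_Bn_B^{-\gamma}=n^{-\gamma}\Gamma .
\]
For a single block, Lemma~\ref{weak}(ii) applies to the sequences and to their differences. This proves the last assertion.
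\end{proof}

Two configurations will be used repeatedly.

\smallskip\noindent\textbf{(C1)} Take the single block with $\cJ_B=\cJ$, $Q_{B,j}=Q_0$ and $h_B=L^{-1/q_1}$. The hypothesis of Lemma~\ref{pack} holds for $\bn^1_{q_1}$ and for $\bb^1_{q_1}$, and $\Gamma=L^{\gamma+1/q_2-1/q_1}$.

\smallskip\noindent\textbf{(C2)} Let $1/q_1\ge\tau_1$. Take disjoint cubes $P_j$, $j\in\cJ$, of equal volume $\sim1/L$, and cubes $Q_j\subset P_j$ of equal volume $v\sim L^{-1/(q_1\tau_1)}$. On level $j$ use $Q_j$, with amplitude $h=L^{-1/q_1}\sim v^{\tau_1}$. Then
\[
\big\|(\mu_j(Q)^{1/p_1})_j\mid\ell_{q_1}\big\|\lesssim
\begin{cases}h(|Q|/v)^{1/p_1},&|Q|\le v,\\ h,&v<|Q|\le|P_j|,\\ |Q|^{1/q_1},&|Q|>|P_j|.\end{cases}
\]
In each case this is $\lesssim|Q|^{\tau_1}$, so the hypothesis holds for $\bb^1_{q_1}$. Regarded as one block, this configuration has $\Gamma\sim L^{\gamma+1/q_2-(1-\eta)/q_1}$. Regarded as $L$ blocks with one level each, it has $\Gamma\sim L^{\gamma-(1-\eta)/q_1}$.

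\smallskip
For upper bounds we use the following allocation. If $w_j>0$, $0<q\le\infty$ and $1/\varrho=\gamma+1/q$, then the numbers $n_j=nw_j^\varrho/\|w\mid\ell_\varrho\|^\varrho$ satisfy
\begin{equation}\label{alloc}
\sum_jn_j=n,\qquad\|(n_j^{-\gamma}w_j)_j\mid\ell_q\|=n^{-\gamma}\|w\mid\ell_\varrho\|.
\end{equation}
Levels on which $x$ vanishes are ignored.

\begin{theorem}\label{limI}
Assume (I) and $\delta=\gamma$, and let each of $X$, $Y$ be of type $\bn$ or $\be$. Then $e_k\sim n^{-\gamma}L^{\varkappa_+}$, with $\varkappa$ from column (I) of \eqref{table}.
\end{theorem}

\begin{proof}
For the upper bounds we verify the hypothesis of Lemma~\ref{nterm}.

\step1 $\bn\to\bn$. Use \eqref{alloc} with $w_j=A_j(x)$ and $q=q_2$. Let $\Lambda$ consist of all $I\in\cD_j$ with $|x_I|>w_jn_j^{-1/p_1}$. Then $\#\Lambda\le n$, and $E_j(r)\le n_j^{-\gamma}w_j$ by Lemma~\ref{thr}. Hence
\[
\|r\mid Y\|\le n^{-\gamma}\|w\mid\ell_\varrho\|\le n^{-\gamma}L^{(\gamma+1/q_2-1/q_1)_+}.
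\]

\step2 $\be\to\be$. Let $t=n^{-1/p_1}$ and $\Lambda=\{I:|x_I|>t\}$. By Lemma~\ref{weak}, $\#\Lambda\le2n$. We use a pointwise argument of the type introduced by Hedberg \cite{Hed}. For $y\in I\subset Q$, with $G_Q$ from \eqref{G},
\[
|I|^{-1/p_2}|r_I|\le\min\{t|I|^{-1/p_2},\ |I|^\gamma G_Q(y)\}.
\]
Summing two geometric series, we see that the $\ell_{q_2}$-norm of these numbers over all $I$ with $y\in I\subset Q$ is $\lesssim t^{1-\theta}G_Q(y)^\theta$. The $L_{p_2}$-norm of this function is at most $n^{-\gamma}|Q|^{\theta\tau_1}\le n^{-\gamma}|Q|^{\tau_2}$. Thus $\|r\mid Y\|\lesssim n^{-\gamma}$.

\step3 $\bn\to\be$. On $L$ levels, \eqref{elem} and H\"older's inequality give
\[
\|x\mid\be^1_{p_1}\|\le\|x\mid\bn^1_{p_1}\|\le L^{(1/p_1-1/q_1)_+}\|x\mid\bn^1_{q_1}\|.
\]
Now apply Step 2.

\step4 $\be\to\bn$. Take $\Lambda$ as in Step 2. If $p_2=\infty$, then $\theta=\eta=0$ and $E_j(r)\le n^{-\gamma}$, which suffices. Let $p_2<\infty$ and $w_j=n^\gamma\|r_j\|_{p_2,Q_0}$. Step 2 with $q_2=p_2$ gives $\|w\mid\ell_{p_2}\|\lesssim1$. By Lemma~\ref{thr},
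\[
n^\gamma\|r_j\|_{p_2,Q}\le\min\{w_j,|Q|^{\theta\tau_1}\}\le w_j^{1-\eta/\theta}|Q|^{\tau_2}.
\]
So $(n^\gamma E_j(r))_j$ is bounded in $\ell_{p_1/(\theta-\eta)}$, and H\"older's inequality gives the claim.

\step5 If $\varkappa\le0$, the lower bound is Proposition~\ref{nonlim}(iii). Otherwise we apply Lemma~\ref{pack}. For $\bn\to\bn$ use (C1). For $\bn\to\be$ use (C1) with $p_2$ in place of $q_2$. For $\be\to\bn$ use (C2) as one block, with $p_1$ in place of $q_1$, and note that $\gamma-(1-\eta)/p_1=-(\theta-\eta)/p_1$.
\end{proof}

\subsection{The limiting case (II)}

In case (II) we have $b:=p_2/u_2<a$ and $u_1<u_2<\infty$. For $j\ge0$ and $m\ge2^{jd(1-a)}$, let $t=m^{-1/p_1}$, and let $v=v(j,m)$ be the least integer power of $2^d$ with $v\ge(m2^{-jd})^{1/a}$. This is the critical volume. A cube of volume $v$ contains
\[
D=2^{jd}v\sim\big(m2^{-jd(1-a)}\big)^{1/a}\ge1
\]
cubes of level $j$. With $\xi=|Q|/v$, formula \eqref{AE} becomes
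\begin{equation}\label{scaled}
A_{j,Q}(x)\sim\xi^{1/u_1}\langle x_j/t\rangle_{p_1,Q},\qquad E_{j,Q}(x)\sim m^{-\gamma}\xi^{1/u_2}\langle x_j/t\rangle_{p_2,Q}.
\end{equation}

\begin{lemma}\label{dense}
There is $\kappa>0$ with the following property. Let $j,m,t,v$ be as above. To each $x_j$ with $A_j(x)\le1$ one can assign a vector $\tilde x_j$ such that
\begin{equation}\label{error}
E_{j,Q}(x-\tilde x)\lesssim m^{-\gamma}\min\{|Q|/v,\ v/|Q|\}^\kappa\qquad(Q\in\cD),
\end{equation}
and such that, given $j$ and $m$, the vector $\tilde x_j$ is determined by a word of length
\begin{equation}\label{cost}
\lesssim1+\sum_{I\in\cD_j,\,|x_I|>t}\log\frac{e|x_I|}t+(j+1)\,m\Big(\frac{2^{jd(1-a)}}m\Big)^\kappa .
\end{equation}
The sum in \eqref{cost} is $\lesssim m$.
\end{lemma}

\begin{proof}
Since $b/a<\min\{1,p_2/p_1\}$, we can fix $\varrho$ strictly between these two numbers. Then fix $M$ with $M\min\{1-\varrho,b/2\}>p_2$. For $i\ge0$ let
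\[
S_i=\{I\in\cD_j:2^it<|x_I|\le2^{i+1}t\}.
\]
We have $\#S_i\le2^{-ip_1}m$, which gives the last assertion.

Consider the cubes $P$ of volume $v$ that meet $Q_0$. There are at most $2^{jd}$ of them, and just one if $v\ge1$. Call the pair $(P,i)$ \emph{rich} if $P$ contains at least $2^{-Mi}D$ members of $S_i$. Put $\tilde x_I=[x_I]_t$ if $I\in S_i$ and $I\subset P$ for a rich pair $(P,i)$. Put $\tilde x_I=0$ otherwise.

\step1 We estimate the length of the description. Let a rich pair contain $s$ members of $S_i$. The cube $P$ costs $O(j+1)$ bits. The numbers $i$ and $s$, the positions of the $s$ members within $P$, and their rounded values cost $O(s(i+1))$ bits in total, because
\[
\log\binom Ds\le s\log\frac{eD}s\lesssim s(i+1).
\]
With $\kappa_0=\min\{1,p_1/(2M)\}$, the number of rich pairs is at most
\[
\sum_i\frac{\#S_i}{\max\{1,2^{-Mi}D\}}\le m\sum_i2^{-ip_1}\Big(\frac{2^{Mi}}D\Big)^{\kappa_0}\lesssim mD^{-\kappa_0}.
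\]
This proves \eqref{cost} for $\kappa\le\kappa_0/a$.

\step2 We estimate the error. Write $x_j-\tilde x_j=r'+\sum_ir^{(i)}$ with disjoint supports. Here $r^{(i)}$ consists of the entries of $S_i$ in pairs that are not rich, and $|r'_I|\le\min\{t,|x_I|\}$.

Fix $Q$. By \eqref{scaled}, $\langle x_j/t\rangle_{p_1,Q}^{p_1}\lesssim\xi^{-a}$. Since $\varrho p_1\le p_2$ and $\varrho<1$, it follows that
\[
\langle r'/t\rangle_{p_2,Q}^{p_2}\lesssim\min\{1,\xi^{-a\varrho}\}.
\]
Let $\pi_i$ be the proportion of the cubes of level $j$ in $Q$ on which $r^{(i)}\ne0$. If $\xi\ge1$, then $\pi_i\le2^{-Mi}$ and $\pi_i\lesssim\xi^{-a}$, so $\pi_i\lesssim2^{-Mi(1-\varrho)}\xi^{-a\varrho}$. If $\xi<1$, then $\pi_i\le\min\{1,2^{-Mi}/\xi\}\le2^{-Mib/2}\xi^{-b/2}$. By the choice of $M$ we can sum $2^{(i+1)p_2}\pi_i$ over $i$. With \eqref{scaled} we get
\[
\big(m^\gamma E_{j,Q}(x-\tilde x)\big)^{p_2}\lesssim\begin{cases}\xi^{b-a\varrho},&\xi\ge1,\\ \xi^{b/2},&\xi<1.\end{cases}
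\]
As $b<a\varrho$, this is \eqref{error} for small $\kappa$.
\end{proof}

\begin{theorem}\label{limII}
Assume (II) and $\delta=\gamma$. If $Y$ is of type $\be$ or $\bb$, then $e_k\sim n^{-\gamma}$ for every $X$. Moreover,
\[
e_k(\bn^1_{q_1}\hra\bn^2_{q_2})\sim n^{-\gamma}L^{(1/q_2-1/q_1)_+},\qquad e_k(\be^1_{q_1}\hra\bn^2_{q_2})\sim n^{-\gamma}L^{(1/q_2-\gamma)_+}.
\]
\end{theorem}

\begin{proof}
Let $J\sim\log n$ be the largest integer with $2^{Jd(1-a)}\le n$. By \eqref{tail}, the levels $j>J$ contribute $\lesssim n^{-\gamma}$, so we discard them.

\step1 Apply Lemma~\ref{dense} with $m=n$ on each level $j\le J$. The total length is
\[
\lesssim\sum_{j\le J}\big(n+Jn2^{-(J-j)d(1-a)\kappa}\big)\lesssim nJ.
\]
The volumes $v(j,n)\sim(n2^{-jd})^{1/a}$ decrease geometrically in $j$. Hence \eqref{error} gives $\|x-\tilde x\mid\bb^2_q\|\lesssim n^{-\gamma}$ for every $q>0$. By \eqref{elem}, this proves the upper bound for targets of type $\bb$ and $\be$.

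\step2 $\bn\to\bn$. Let $w_j$ be the least power of $2$ with $w_j\ge\max\{A_j(x),2^{-J}\}$. Then $\|w\mid\ell_{q_1}\|\lesssim1$, and $w$ costs $O(J^2)$ bits. Encode $x_j/w_j$ as in Step 1. The error is
\[
\lesssim n^{-\gamma}\|w\mid\ell_{q_2}\|\lesssim n^{-\gamma}J^{(1/q_2-1/q_1)_+}.
\]

\step3 $\be\to\bn$. On level $j$ use $m_j=n\min\{J,2^{(J-j)\epsilon}\}$, where $0<\epsilon<d(1-a)\kappa$. All thresholds are at least $(nJ)^{-1/p_1}$. So by Lemma~\ref{weak}(i) the sums in \eqref{cost} add up to $O(nJ)$. The last term in \eqref{cost} is $\lesssim nJ\,2^{-(J-j)(d(1-a)\kappa-\epsilon)}$, and these terms also add up to $O(nJ)$. The error is
\[
\lesssim\|(m_j^{-\gamma})_{j\le J}\mid\ell_{q_2}\|\lesssim n^{-\gamma}(1+J^{1/q_2-\gamma}).
\]

\step4 In view of Proposition~\ref{nonlim}(iii), it remains to prove the lower bounds with a positive power of $L$. Let $\ell=1$ if $X=\bn^1_{q_1}$, and $\ell=L$ if $X=\be^1_{q_1}$. Put $m=n\ell$ and $t=m^{-1/p_1}$. For $j\in\cJ$ let $v_j=v(j,m)$, and let $V_j$ be the least power of $2^d$ with $V_j\ge\ell v_j^{1-a}$. For large $n$ we have $2^{-jd}\le v_j\le V_j\le1$.

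In each cube of $\cD$ of volume $V_j$ choose one subcube of volume $v_j$. Let $T_j$ be the set of all $I\in\cD_j$ inside the chosen subcubes. Then $\#T_j=2^{jd}v_j/V_j\sim n$. If $x$ is supported in $\bigcup_jT_j$ and has entries in $\{0,t\}$, then
\[
\|x_j\|_{p_1,Q}^{p_1}\lesssim\begin{cases}|Q|v_j^{-a},&|Q|\le v_j,\\ v_j^{1-a},&v_j<|Q|\le V_j,\\ |Q|/\ell,&|Q|>V_j.\end{cases}
\]
Each bound is at most $|Q|^{1-a}$, so $\|x\mid\bn^1_{q_1}\|\lesssim L^{1/q_1}$. If $\ell=L$, even the sum of these bounds over $j\in\cJ$ is $\lesssim|Q|^{1-a}$, since the $v_j$ decrease geometrically. Then $\|x\mid\be^1_{q_1}\|\lesssim1$ by Lemma~\ref{weak}(ii).

By Lemma~\ref{count}(ii) there are $2^{cnL}$ such sequences, any two of which differ on at least a quarter of $\bigcup_jT_j$. For $\gtrsim L$ levels they therefore differ on at least an eighth of $T_j$, and hence on at least an eighth of some chosen subcube. By \eqref{scaled} their distance in $\bn^2_{q_2}$ is $\gtrsim m^{-\gamma}L^{1/q_2}$. Dividing by the bounds for $\|x\mid X\|$ completes the proof.
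\end{proof}

\subsection{Besov-type sequence spaces}

For $\bb\to\bb$ only the limiting case (I) remains. Put
\begin{equation}\label{kappas}
\begin{gathered}
\varkappa_1=\Big(\gamma+\frac1{q_2}-\frac1{q_1}\Big)_+,\qquad
\varkappa_2=\begin{cases}\gamma-\frac1{q_1}\big(1-\frac{\tau_2}{\tau_1}\big),&\frac1{q_1}\ge\tau_1,\\[1ex]
\big(1-\frac{u_1}{u_2}\big)\big(\frac1{p_1}-\frac1{q_1}\big),&\frac1{q_1}<\tau_1,\end{cases}\\
\lambda=\begin{cases}\frac{u_1}{p_1u_2}-\frac1{p_2},&\text{if }\frac1{q_1}<\tau_1\text{ and }\varkappa_1=\varkappa_2,\\0,&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}

\begin{theorem}\label{limB}
Assume (I), $u_2<\infty$ and $\delta=\gamma$. Then
\[
e_k(\bb^1_{q_1}\hra\bb^2_{q_2})\sim n^{-\gamma}L^{\max\{\varkappa_1,\varkappa_2\}}(\log L)^\lambda.
\]
\end{theorem}

\begin{proof}
The lower bound $n^{-\gamma}L^{\varkappa_1}$ follows from (C1) and Proposition~\ref{nonlim}(iii). For the upper bounds we use Lemma~\ref{nterm}. We write $A_{j,Q}=A_{j,Q}(x)$, so that $\|(A_{j,Q})_j\mid\ell_{q_1}\|\le1$ for every $Q$.

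\step1 Let $1/q_1\ge\tau_1$. The lower bound $n^{-\gamma}L^{\varkappa_2}$ follows from (C2), regarded as $L$ blocks. For the upper bound put $w_j=A_{j,Q_0}^{1-\eta}$ and $1/q=(1/q_2-\eta/q_1)_+$, and take $n_j$ from \eqref{alloc}. Let $\Lambda$ consist of all $I\in\cD_j$ with $|x_I|>A_{j,Q_0}n_j^{-1/p_1}$, so that $\#\Lambda\le n$. Since $|Q|^\zeta A_{j,Q}^{\theta-\eta}=\|x_j\|_{p_1,Q}^{\theta-\eta}\le A_{j,Q_0}^{\theta-\eta}$, Lemma~\ref{thr} gives
\[
E_{j,Q}(r)\le n_j^{-\gamma}w_jA_{j,Q}^\eta .
\]
By H\"older's inequality and \eqref{alloc},
\[
\|r\mid Y\|\le n^{-\gamma}L^{(\gamma+1/q-(1-\eta)/q_1)_+}=n^{-\gamma}L^{\max\{\varkappa_1,\varkappa_2\}}.
\]

\step2 From now on $1/q_1<\tau_1$. Put
\[
g=1-\frac{p_1}{q_1}>0,\qquad W=L^g,\qquad\beta=\frac1{u_1}-\frac1{u_2}=a\gamma-\zeta.
\]
Then $\sum_I|x_I|^{p_1}\le W$ and $\varkappa_2=g\beta/a$. If $\varkappa_1=\varkappa_2$, then $\lambda=\zeta/a=\gamma-\beta/a$.

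The choice $\Lambda=\{I:|x_I|^{p_1}>W/n\}$ and Lemma~\ref{thr} give the upper bound $n^{-\gamma}L^{\gamma g+(1/q_2-\theta/q_1)_+}$. Its exponent equals $\max\{\gamma g,\varkappa_1\}$. If $\zeta=0$, then $\gamma g=\varkappa_2$ and $\lambda=0$. If $\zeta>0$ and $1/q_2\ge\theta/q_1$, then $\varkappa_1\ge\gamma g>\varkappa_2$. In both situations this is the required upper bound.

\step3 Let $\zeta>0$ and $1/q_2<\theta/q_1$. Put $\vartheta=\theta-q_1/q_2>0$ and $H_{j,Q}=|Q|^\zeta A_{j,Q}^\vartheta$. For $\varepsilon>0$ let $\Lambda$ consist of all $I\in\cD_j$ such that $|x_I|^{1-\theta}H_{j,Q}>\varepsilon$ for some $Q\supset I$. Lemma~\ref{thr} gives $E_{j,Q}(r)\le\varepsilon A_{j,Q}^{q_1/q_2}$, so $\|r\mid Y\|\le\varepsilon$.

To count $\Lambda$, note that the defining inequality is equivalent to $|x_I|^{p_1}H_{j,Q}^{1/\gamma}>\varepsilon^{1/\gamma}$. Hence, for any $K\ge1$,
\[
\varepsilon^{1/\gamma}\,\#\Lambda\le WK^{-\zeta/\gamma}+\sum_{(j,Q):\,H_{j,Q}>K^{-\zeta}}|Q|^{1-a+\zeta/\gamma}A_{j,Q}^{p_1+\vartheta/\gamma}.
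\]
In the last sum $|Q|>1/K$ and $A_{j,Q}>(K|Q|)^{-\zeta/\vartheta}$. Since $\sum_jA_{j,Q}^{q_1}\le1$, for fixed $Q$ the sum of $A_{j,Q}^{p_1+\vartheta/\gamma}$ over these $j$ is at most $(K|Q|)^{\beta'/\gamma}$, where
\[
\beta'=\zeta\Big(\frac{\gamma(q_1-p_1)}\vartheta-1\Big)_+ .
\]
There are $1/v$ cubes of volume $v$. Summing over the powers $v$ of $2^d$, we get
\[
\varepsilon^{1/\gamma}\,\#\Lambda\le WK^{-\zeta/\gamma}+\sum_{1/K<v\le1}v^{-\beta/\gamma}(Kv)^{\beta'/\gamma}.
\]
Let $\beta^*=\max\{\beta,\beta'\}$. Let $\ell=\log L$ if $\beta=\beta'$, and $\ell=1$ otherwise. Choose $K$ with $K^{(\zeta+\beta^*)/\gamma}=W/\ell$. Then the right-hand side is $\lesssim\ell K^{\beta^*/\gamma}$. So $\#\Lambda\lesssim n$ for
\[
\varepsilon=n^{-\gamma}L^{F(\beta^*)}\ell^{\gamma\zeta/(\zeta+\beta^*)},\qquad\text{where}\quad F(z)=\frac{\gamma gz}{\zeta+z}.
\]
The function $F$ is strictly increasing for $z>-\zeta$. Since $\zeta+\beta=a\gamma$, we have $F(\beta)=\varkappa_2$. Also $F(\beta')=(\gamma g-\vartheta/q_1)_+=\varkappa_1$. Thus $\beta=\beta'$ exactly when $\varkappa_1=\varkappa_2$, and then the exponent of $\ell$ is $\zeta/a=\lambda$. This is the required upper bound.

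\step4 It remains to prove $e_k\gtrsim n^{-\gamma}L^{\varkappa_2}(\log L)^\lambda$. Now let $\ell=\lfloor c_0\log L\rfloor$ with a small $c_0>0$ if $\varkappa_1=\varkappa_2$, and $\ell=1$ otherwise. Put $K_0=(W/\ell)^{1/a}$, and let $K$ run through the $\ell$ largest powers of $2^d$ in $[1,K_0]$. Assign to these $K$ disjoint sets $\cJ_K\subset\cJ$, each with $L'=\lfloor L/\ell\rfloor$ levels. Put
\[
M=M_K=\begin{cases}\lfloor(K_0/K)^{a/g}\rfloor,&\text{if }\varkappa_1=\varkappa_2>0,\\1,&\text{otherwise.}\end{cases}
\]
Then $K^aM^g\le W/\ell$. In particular $M\le L'$.

Enumerate the cubes of volume $1/K$ so that those inside any larger dyadic cube are consecutive. Going through $\cJ_K$ cyclically, give the first cube the first $M$ levels, the second cube the next $M$ levels, and so on. Each cube with its $M$ levels is a block, with amplitude $K^{-\tau_1}M^{-1/q_1}$.

Let $\xi=K|Q|$. If $1\le\xi\le L'/M$, each level of $\cJ_K$ occurs at most once in $Q$. For larger $\xi$ it occurs at most $2\xi M/L'$ times. Hence
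\[
|Q|^{-\tau_1}\big\|(\mu_j(Q)^{1/p_1})_{j\in\cJ_K}\mid\ell_{q_1}\big\|\lesssim
\begin{cases}\xi^{1/u_1},&\xi<1,\\ \xi^{1/q_1-\tau_1},&1\le\xi\le L'/M,\\ \xi^{1/u_1}(M/L')^{g/p_1},&\xi>L'/M.\end{cases}
\]
The third bound is at most $(K^aM^g/L'^g)^{1/p_1}\lesssim\ell^{-1/q_1}$. The first two decay geometrically as $\xi$ moves away from $1$. So the $\ell_{q_1}$-norm over all $K$ is $\lesssim1$, and Lemma~\ref{pack} applies.

For each $K$, the sum of $\Gamma_B^{1/\gamma}$ over its $K$ blocks is
\[
\big(K^\beta M^{\gamma+1/q_2-1/q_1}\big)^{1/\gamma}\sim K_0^{\beta/\gamma}.
\]
Indeed, $K\sim K_0$ if $\varkappa_1\ne\varkappa_2$; next, $\beta=0$ if $\varkappa_1=\varkappa_2=0$; and $M^{\varkappa_1}\sim(K_0/K)^\beta$ if $\varkappa_1=\varkappa_2>0$. Therefore $\Gamma\sim\ell^\gamma K_0^\beta=L^{\varkappa_2}\ell^{\gamma-\beta/a}$, as required.
\end{proof}

\section{Entropy numbers of compact embeddings in smoothness Morrey spaces on bounded domains}\label{func}

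\begin{lemma}\label{transfer}
Let $\id$ be an embedding between two of the spaces $\cN^s_{u,p,q}(\Omega)$, $\cE^s_{u,p,q}(\Omega)$, $B^{s,\tau}_{p,q}(\Omega)$, and let $X,Y$ be the corresponding sequence spaces on $\cD$. There is $C\in\N$ such that
\[
e_{Ck}(\id)\lesssim e_k(X\hra Y)\lesssim e_k(\id),\qquad k\in\N.
\]
\end{lemma}

\begin{proof}
We use one wavelet system for both spaces. Extend an element of the unit ball of the source space to $\R^d$ with quasi-norm at most $2$, expand it by Theorem~\ref{wavelet}, and omit all terms that vanish on $\Omega$. The remaining cubes lie in a fixed finite set of unit cubes. For each unit cube and each wavelet type, the coefficients belong, after translation, to a fixed multiple of $B_X$. The product of coverings of these sets gives the first inequality.

For the second, choose a small cube $P$ such that all $\psi_{1,I}$ with $I\subset P$ are supported in a fixed compact subset of $\Omega$. Identifying $P$ with $Q_0$ changes the sequence quasi-norms only by constant factors. Synthesis with these wavelets maps $X$ boundedly into the source space. Their coefficients depend only on the restriction to $\Omega$, so they define a bounded map from the target space into $Y$. This factors $X\hra Y$ through $\id$.
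\end{proof}

Combining Lemma~\ref{transfer} with Proposition~\ref{nonlim} and Theorems~\ref{limI} and \ref{limII}, and using $n\sim k/\log k$, we obtain our main result.

\begin{theorem}\label{main}
Let $\Omega\subset\R^d$ be a non-empty bounded open set, let $\cA,\widetilde\cA\in\{\cN,\cE\}$, and assume \eqref{comp}. Then the embedding \eqref{emb} satisfies, for $k\ge3$,
\[
e_k(\id)\sim\begin{cases}
k^{-\delta},&\delta>\gamma,\\
(k/\log k)^{-\gamma}(\log k)^{\varkappa_+},&\delta=\gamma,\\
(k/\log k)^{-\alpha},&\delta<\gamma,
\end{cases}
\]
where $\alpha=(\delta-a\gamma)/(1-a)$ and $\varkappa$ is given by \eqref{table}.
\end{theorem}

\begin{remark}\label{correction}
Let $p_1<u_1<u_2$ and $p_1/u_1\ge p_2/u_2$. Then \cite[Theorem 4.2(ii)]{HS20} asserts the rate $k^{-\delta}$ for all $\delta>\frac1{u_1}-\frac1{u_2}$. By Theorem~\ref{main} this is true only for $\delta>\frac{u_1}{p_1}(\frac1{u_1}-\frac1{u_2})$. For example, if $p_1=p_2=1$, $u_1=2$, $u_2=4$ and $\delta=\frac13$, then the order is $(k/\log k)^{-1/6}$, not $k^{-1/3}$.

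Step 4 in the proof of Proposition~\ref{nonlim} already suffices to see the failure. The discrepancy comes from the proof of \cite[Lemma 3.8]{HS20}. The estimate used there for intermediate $k$ needs $\frac1r>\frac1{p_1}-\frac1{u_2}$, whereas only $\frac1r>(\frac1{u_1}-\frac1{u_2})_+$ is assumed.
\end{remark}

Since $F^{s,\tau}_{p,q}=\cE^s_{u,p,q}$, Theorem~\ref{main} covers the Triebel-Lizorkin-type spaces with $0\le\tau<1/p$. For Besov-type spaces, Lemma~\ref{transfer}, Proposition~\ref{nonlim} and Theorems~\ref{limII} and \ref{limB} give the following.

\begin{theorem}\label{mainB}
Let $0\le\tau_i<1/p_i$, put $1/u_i=1/p_i-\tau_i$, and assume \eqref{comp}. If $\delta\ne\gamma$, the entropy numbers of
\[
\id:B^{s_1,\tau_1}_{p_1,q_1}(\Omega)\hra B^{s_2,\tau_2}_{p_2,q_2}(\Omega)
\]
have the same order as in Theorem~\ref{main}. If $\delta=\gamma$, then, in the notation \eqref{kappas},
\[
e_k(\id)\sim\Big(\frac{\log k}k\Big)^\gamma\cdot\begin{cases}(\log k)^{\max\{\varkappa_1,\varkappa_2\}}(\log\log k)^\lambda&\text{in case (I)},\\1&\text{in case (II)}.\end{cases}
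\]
\end{theorem}

\begin{remark}
The iterated logarithm does occur. For instance,
\[
e_k\big(B^{s+d/2,\,3/4}_{1,2}(\Omega)\hra B^{s,\,1/4}_{2,\infty}(\Omega)\big)\sim\Big(\frac{\log k\,\log\log k}k\Big)^{1/2}.
\]
\end{remark}

We finish with Lebesgue targets, which sharpens \cite[Corollary 4.10]{HS20}. In the limiting case, $r=1$ and $r=\infty$ need separate arguments.

\begin{theorem}\label{Lr}
Let $1\le r\le\infty$, $0<p\le u<\infty$, $0<q\le\infty$, $a=p/u$, $\gamma=(\frac1p-\frac1r)_+$ and $\delta=s/d>a\gamma$. Then the entropy numbers of $\cA^s_{u,p,q}(\Omega)\hra L_r(\Omega)$ are given by the formula of Theorem~\ref{main}, with
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
\varkappa&r<\infty&r=\infty\\ \hline
\cA=\cN&\frac1p-\frac1q&\max\{1,\frac1p\}-\frac1q\\
\cA=\cE&0&1-\frac1p
\end{array}
\]
\end{theorem}

\begin{proof}
\step1 We have $B^0_{r,1}\hra L_r\hra B^0_{r,\infty}$. With Theorem~\ref{main} this settles $\delta\ne\gamma$. Let $\delta=\gamma$. The same embeddings give the lower bound $n^{-\gamma}$, and for $\cA=\cN$, $r=\infty$ the lower bound $n^{-\gamma}L^{(1/p-1/q)_+}$. For $1<r<\infty$ the theorem follows from $L_r=F^0_{r,2}$. For $r=1$ the upper bounds follow from $F^0_{1,1}\hra L_1$.

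For the lower bound with $\cA=\cN$ and $r=1$, use (C1) with $p_2=u_2=q_2=1$. Divide each cell into $O(LR)$ equal dyadic subcubes, at least one for each of its $LR$ admissible cubes, and place each admissible cube at the centre of its own subcube. For large $n$ the corresponding wavelets have disjoint supports. On their span the $L_1$-norm is then equivalent to the norm of $\bb^2_1$. So the packing of Lemma~\ref{pack} gives the bound $n^{-\gamma}L^{1/p-1/q}$.

\step2 Let $r=\infty$ and $s=d/p$. Then $\sigma_1=0$ without any rescaling. As in Lemma~\ref{transfer}, for the upper bound it suffices to approximate $\sum_{I\in\cD}x_I\psi_I$, $x\in B_X$, uniformly, where $\psi$ is bounded and compactly supported. At any point, only boundedly many $\psi_I$ of each level are non-zero. Since $|x_I|\le|I|^{\tau_1}$, we may discard the levels $j\ge L$, for a suitable $L\sim\log n$, with an error $\lesssim n^{-1/p}$.

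Let $I^*$ be the concentric dilate of $I$ by a fixed large factor, chosen so that $I'\subset I^*$ whenever $|I'|\le|I|$ and the supports of $\psi_I$ and $\psi_{I'}$ meet. For a measure $\mu$ of total mass $\lesssim1$, specified below, let
\[
\mathcal T=\{I\in\cD_j:\ j<L,\ \mu(I^*)>1/n\}.
\]
This set contains the parent of each of its members other than $Q_0$, and it has $O(n)$ members on each level. So it is described by $O(nL)$ bits. We round the coefficients on $\mathcal T$ and drop the others.

For a point $y$, let $\mathcal F$ be the family of all $I\notin\mathcal T$ of level $j<L$ with $\psi_I(y)\ne0$. Its union lies in $I^*$ for a largest $I\in\mathcal F$. Hence $\mu(\bigcup\mathcal F)\le1/n$.

\emph{The case $\cA=\cN$.} Put $\tilde p=\min\{1,p\}$. By H\"older's inequality in $j$, it suffices to achieve the error $O(n^{-1/p})$ when $\sum_jA_j(x)^{\tilde p}\le1$. Let $w_j$ be the least power of $2$ with $w_j\ge\max\{A_j(x),2^{-L}\}$. Then $\sum_jw_j^{\tilde p}\lesssim1$, and $w$ costs $O(L^2)$ bits. Let $\mu$ place the mass $w_j^{\tilde p-p}|x_I|^p$ at the centre of $I\in\cD_j$. Then
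\[
\sum_{I\in\mathcal F}|x_I|\lesssim\mu\big(\textstyle\bigcup\mathcal F\big)^{1/p}\le n^{-1/p}.
\]
Here we used $\ell_p\hra\ell_1$ if $p\le1$, and H\"older's inequality with the weights $w_j$ if $p>1$. On $\mathcal T\cap\cD_j$ round with $t=w_jn^{-1/p}$. Since $\sum_{I\in\cD_j}|x_I/t|^p\le n$, this costs $O(n)$ bits per level. The rounding error is $\lesssim n^{-1/p}\sum_jw_j\lesssim n^{-1/p}$.

\emph{The case $\cA=\cE$.} Let $d\mu=G_{Q_0}^p\,dy$, with $G_{Q_0}$ from \eqref{G}. For $I\in\mathcal F$ of level $j$, remove from $I$ all members of $\mathcal F$ of level at least $j+j_0$, and call the rest $U_I$. If the constant $j_0$ is large, then $|U_I|\ge|I|/2$, and hence $|x_I|^p\le2\mu(U_I)$. No point lies in more than $j_0$ of the sets $U_I$. Thus $\sum_{\mathcal F}|x_I|^p\lesssim1/n$, and
\[
\sum_{I\in\mathcal F}|x_I|\lesssim n^{-1/p}L^{(1-1/p)_+}.
\]
On $\mathcal T$ round with $t=(nL)^{-1/p}$. By Lemma~\ref{weak}(i) this costs $O(nL)$ bits. The rounding error is $\lesssim Lt=n^{-1/p}L^{1-1/p}$.

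\step3 It remains to prove, for $r=\infty$, the lower bounds $n^{-1/p}L^{1-1/q}$ for $\cN$ and $n^{-1/p}L^{1-1/p}$ for $\cE$. As in Lemma~\ref{transfer} we work on $Q_0$. Replacing $\psi=\psi_1$ by an integer translate of $\pm\psi$, we may assume that $\psi\ge c>0$ on a cube $P\subsetneq Q_0$. For $I\in\cD$ let $I'$ be the image of $P$ under the homothety of $Q_0$ onto $I$. Then $\psi_I\ge c$ on $I'$.

Starting from a cube $I_0$ of the lowest level in $\cJ$, put $I_{i+1}=I_i'$, and use the first $M\sim L$ cubes, all of which have levels in $\cJ$. The function $g_{I_0}=\sum_{i<M}\psi_{I_i}$ is supported in a fixed dilate of $I_0$, and $g_{I_0}\ge cM$ on $I_M$.

Let $n$ be a power of $2^d$ and divide $Q_0$ into $n$ equal cells. Each cell contains at least $n^{\omega/2}$ cubes $I_0$ whose dilates are pairwise disjoint and lie in the cell. Select one of them in each cell and put $f=n^{-1/p}\sum g_{I_0}$. This yields $2^{cn\log n}$ functions with mutual uniform distances $\gtrsim n^{-1/p}M$.

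On each level used, the coefficient sequence of $f$ has one entry $n^{-1/p}$ per cell. So $A_j\le1$ by \eqref{levels}. Its quasi-norm is therefore $\lesssim M^{1/q}$ in $\bn^1_q$ and, by Lemma~\ref{weak}(ii), $\lesssim M^{1/p}$ in $\be^1_q$. This completes the proof.
\end{proof}

\begin{remark}
Proposition~\ref{nonlim} also applies to embeddings between a Besov-type space and a space of type $\cN$ or $\cE$, but we have not determined the limiting order for all such pairs. Spaces with $\tau\ge1/p$, apart from the target $B^s_{\infty,q}$, and the generalised Morrey spaces of \cite{Liu} are not treated here.
\end{remark}

\end{document}
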